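\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rad}{\mathrm{rad}_d}
\newcommand{\one}{\mathbf{1}}

\title{Calibrating Sensitivity Analyses with Dependent Confounders:\\ A Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what measured confounders reveal about unmeasured ones in marginal structural models, for discrete or continuous and static or time-varying treatments. As in the usual justification of benchmarking, each of $d$ individually weak confounders is measured with probability $p$. The confounders may depend on each other in an unknown way. We find a sharp threshold. If the outcome regression has interactions of order $r$ and its features have condition number at most $\kappa$, the causal parameter can be recovered at rate $d^{-1/2}$ when $p^r>\{(\kappa-1)/(\kappa+1)\}^2$, and no method attains this rate when the inequality is reversed. For a static treatment and an additive outcome regression, recovery is possible for every $p>0$ under arbitrary dependence, at a rate that is necessarily logarithmic in the worst case. The resulting intervals calibrate a sensitivity parameter with guaranteed coverage.
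\end{abstract}

\section{Introduction}

A sensitivity analysis says how far a causal conclusion could move under a stated amount of unmeasured confounding. For marginal structural models (MSMs; Robins et al., 2000), Bonvini et al.\ (2022) derive such bounds when omitted variables change the propensity score by a factor of at most $\gamma$. Everything then depends on $\gamma$. Those authors choose it by discarding half of the measured covariates and recording how much the propensity score moves, and they list a principled choice as an open problem. Benchmarks of this kind are routine. They rest on the premise that the measured confounders are representative of the unmeasured ones. We ask what that premise delivers.

We start with a treatment $A$ given once, an outcome $Y$ and counterfactuals $Y(a)$. The covariates $X$ are always measured. The list $W=(W_1,\ldots,W_d)$ holds all remaining confounders. We assume:
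\begin{itemize}
\item[(A1)] $Y=Y(A)$.
\item[(A2)] The propensity score $\pi(A\mid X,W)$ is positive at every treatment level.
\item[(A3)] $Y(a)$ is independent of $A$ given $(X,W)$.
\item[(A4)] Only $W_S=(W_j:j\in S)$ is measured, where $S$ contains each $j$ independently with probability $p\in(0,1)$.
\end{itemize}
Assumption (A4) is the formal version of representativeness used by Altonji et al.\ (2005, 2011). The fraction $p$ is supplied by the analyst and can be varied. We also require that no single confounder has much effect on the outcome. Together, the unmeasured confounders can still cause a bias of constant order.

If the confounders are uncorrelated and act additively, their biases add, and it is enough to multiply the observed adjustment by $1/p$. The difficulty is dependence. The contribution of a confounder then changes with the others in the model, and confounding can pass along chains of correlations none of which is seen in full.

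Let $r$ be the order of interaction in the outcome regression, let $\kappa$ bound the condition number of its features, and put $\rho=(\kappa-1)/(\kappa+1)$. We prove the following bounds, up to constants, on the best achievable error.
\begin{center}
\begin{tabular}{llll}
Dependence & Outcome regression & Lower bound & Upper bound\\ \hline
condition number $\kappa$, $p^r>\rho^2$ & order $r$ & $d^{-1/2}$ & $d^{-1/2}$\\
condition number $\kappa$, $p^r<\rho^2$ & order $r$ & $d^{-1/2+c}$ & $d^{-c/\log\log d}$ if $r=1$\\
bounded largest eigenvalue & additive & $1/\log d$ & $\log\log d/\log d$\\
arbitrary & additive & $1/\log d$ & $\log\log d/\sqrt{\log d}$
\end{tabular}
\end{center}
The first two rows give a phase transition at $p^r=\rho^2$. The last row shows that the causal parameter is point identified in the limit from any positive fraction of the confounders. It uses no model for their joint distribution and none for the propensity score.

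\subsection{Related Work}

Sharp bounds for a given sensitivity parameter are available for binary, continuous and time-varying treatments (Dorn and Guo, 2023; Dalal and Tchetgen Tchetgen, 2025; Tan, 2023). Comparing the parameter with measured covariates goes back at least to Imbens (2003); see also Oster (2019), Cinelli and Hazlett (2020) and Chernozhukov et al.\ (2022). McClean et al.\ (2024) assume that unmeasured confounding is at most a chosen multiple of measured confounding, and account for the error in estimating the latter.

Three papers are closest to ours. Altonji et al.\ (2011) assume (A4) in a linear model and construct interval estimates, using a factor model to describe the covariates. Diegert et al.\ (2026) study sensitivity parameters under random covariate selection. They show that with correlated controls Oster's parameter can converge to any real number, while some alternatives behave well under conditions on the covariance. They do not estimate the bias. Loh and Vansteelandt (2021) suggest that under random selection the bias could be removed by dropping covariates and extrapolating, and implement the idea with a spline method that they describe as heuristic. We know of no earlier consistency theorem for unrestricted dependence, and no earlier threshold result.

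Our first estimator is an inverse probability estimator for a set function, in the tradition of Good and Toulmin (1956). Thresholds in a sampling probability also arise in population recovery (Polyanskiy et al., 2017), and we follow that literature in building lower bounds from a signed measure. Our second estimator uses the accelerated method of Auslender and Teboulle (2006), analysed through an auxiliary sequence as in Mania et al.\ (2017).

\subsection{Outline}

Section~\ref{s:msm} reduces the MSM to a scalar target and Section~\ref{s:model} states the models. The threshold is in Section~\ref{s:threshold} and arbitrary dependence is in Section~\ref{s:arb}. Section~\ref{s:time} covers time-varying treatments, Section~\ref{s:ex} gives examples and Section~\ref{s:conc} concludes. Proofs are collected in the Appendix.

\subsection{Notation}

We write $[d]=\{1,\ldots,d\}$. The symbol $\|\cdot\|$ is the Euclidean, $L^2$ or operator norm, and $\preceq$ is the semidefinite order. The expectation over two independent units is $\U$. Positive constants $c$ and $C$ do not depend on $d$ and may change from line to line.

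\subsection{Some Inferential Issues}

Our question is one of identification. We take the law of $(X,W_S,A,Y)$ as known, and probabilities refer to $S$ and to any randomization by the analyst. With a finite sample, one can condition on the units and apply Lemma~\ref{l:linear} to the sample moments. It then bounds the distance to the estimate that would have been computed had all $d$ confounders been recorded on those units.

An interval $\mathcal I$ with coverage $1-\alpha$ calibrates any increasing family of sensitivity bounds. Let $\gamma_*$ be the smallest $\gamma$ whose bounds contain the true parameter. With probability at least $1-\alpha$, $\gamma_*$ lies between the smallest $\gamma$ whose bounds meet $\mathcal I$ and the smallest whose bounds contain $\mathcal I$. We therefore concentrate on constructing $\mathcal I$.

\section{Marginal Structural Models}\label{s:msm}

The parameter $\beta$ of an MSM $g(a;\beta)$ is defined by finitely many equations of the form $\E\{h(A)g(A;\beta)\}=\theta$, where $h$ is a chosen function and
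\[
\theta=\int h(a)\,\E\{Y(a)\}\,d\mathbb P(a).
\]
The left side involves only the law of $A$, so it suffices to learn $\theta$ for one $h$ at a time. When $g$ is linear in $\beta$, every coordinate of $\beta$ is itself such a $\theta$. Write $\mu=\E(Y\mid A,X,W)$ and $w=\pi(A)/\pi(A\mid X,W)$. Then (A1)--(A3) give
\[
\theta=\U\{h(A_1)\mu(A_1,X_2,W_2)\}=\E\{h(A)\,w\,Y\},
\]
where in $\U$ the subscripts refer to the two units. Let $\mu_\emptyset$, $w_\emptyset$ and $\theta_\emptyset$ be the same quantities with $W$ omitted. Note that $w_\emptyset=\E(w\mid A,X)$.

\section{Sensitivity Models}\label{s:model}

\subsection{Outcome Model}

Suppose that
\begin{equation}\label{e:out}
\mu=\mu_\emptyset(A,X)+\sum_{i=1}^N b_i\,\phi_i(A,X,W_{D_i}),\qquad 1\le|D_i|\le r,
\end{equation}
where the features $\phi_i$ are basis functions centred so that $\E(\phi_i\mid A,X)=0$. Features may interact freely with $A$ and $X$. At most $J$ of them share the same set $D_i$. The case $r=1$ is an additive model. Define
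\[
\Sigma=\E(\phi\phi^T),\qquad v=\E(Y\phi),\qquad u=\U\{h(A_1)\phi(A_1,X_2,W_2)\}=\E\{h(A)(w-w_\emptyset)\phi\}.
\]
Then $\Sigma b=v$ and $\theta=\theta_\emptyset+u^Tb$. The analyst knows the entries of $(\Sigma,u,v)$ that belong to features with $D_i\subseteq S$. For each $R\subseteq S$ she can thus compute the effect adjusted for $W_R$,
\[
\theta_R=\theta_\emptyset+u_I^T\Sigma_{II}^{+}v_I,\qquad I=I(R)=\{i:D_i\subseteq R\},
\]
where $+$ denotes the pseudoinverse. We assume:
\begin{itemize}
\item[(C1)] $\E\{h(A)^2(w-w_\emptyset)^2\}\le H^2$.
\item[(C2)] $\|b\|\le B$, and $\sum_{i:\,j\in D_i}b_i^2\le\delta B^2$ for every $j$.
\end{itemize}
Condition (C1) is the only restriction on the propensity score. By Cauchy--Schwarz it gives
\begin{equation}\label{e:cs}
|u^Tx|\le H(x^T\Sigma x)^{1/2}\quad\text{for all }x.
\end{equation}
In (C2), $\delta$ measures the strongest single confounder. It is of order $1/d$ when all have comparable strength.

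If \eqref{e:out} fails, define $b$ by least squares. Our upper bounds then hold for $\theta_{[d]}$. The difference $\theta-\theta_{[d]}$ is the inner product of the residuals of $h(A)(w-w_\emptyset)$ and $\mu-\mu_\emptyset$ after projection on the features. It is at most the product of two approximation errors.

\subsection{Dependence Models}

For minimax statements we fix $J$, take $H=B=1$ and $\delta=1/d$, and consider three classes:
\begin{itemize}
\item $\cP_{\kappa,r}$: order at most $r$, and $\kappa^{-1}I\preceq\Sigma\preceq I$;
\item $\cP_{\rm bdd}$: additive, and $\Sigma\preceq I$;
\item $\cP_{\rm all}$: additive, and the diagonal block of $\Sigma$ belonging to each confounder is $\preceq I$.
\end{itemize}
The last condition only fixes the scale of the features. Let $\rad(\cP)$ be the infimum of all $t$ for which some estimator, possibly randomized, is within $t$ of $\theta$ with probability at least $0.9$ for every member of $\cP$.

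\subsection{Unequal Sampling}

Some confounders may be more likely to be measured than others. We also consider independent inclusion with unknown probabilities $p_j$, which may depend on the distribution, subject to
\begin{equation}\label{e:odds}
\Gamma^{-1}\le\frac{p_j/(1-p_j)}{p/(1-p)}\le\Gamma .
\end{equation}
Assumption (A4) is the case $\Gamma=1$, and is in force unless we mention $\Gamma$.

\section{Bounds under Limited Collinearity}\label{s:threshold}

Our estimator combines the effects obtained by dropping measured covariates:
\begin{equation}\label{e:est}
\widehat\theta=\sum_{R\subseteq S}p^{-|R|}(1-1/p)^{|S\setminus R|}\,\theta_R .
\end{equation}
This is the multilinear extension of $R\mapsto\theta_R$ evaluated at the vector $(\one\{j\in S\}/p)_j$. It is therefore unbiased for $\theta_{[d]}=\theta$ under (A4). Expanding around $S$ gives
\[
\widehat\theta=\theta_S+\frac{1-p}{p}\sum_{j\in S}(\theta_S-\theta_{S\setminus j})+\cdots,
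\]
where later terms drop two, three or more covariates. The sum has exponentially many terms with alternating signs, so the issue is its variance.

\begin{theorem}\label{t:upper}
Assume \eqref{e:out}, (C1), (C2), \eqref{e:odds} and $\kappa^{-1}I\preceq\Sigma\preceq I$. Let $\nu=\{1+\Gamma(1-p)/p\}^{r/2}$. If $\rho\nu<1$, then
\[
\{\E(\widehat\theta-\theta)^2\}^{1/2}\le s_*:=HB\left\{\frac{\nu\sqrt{r\delta}}{(1-\rho\nu)^{3/2}}+\frac{\Gamma^r-1}{1-\rho\nu}\right\}.
\]
In particular $\widehat\theta\pm s_*/\sqrt\alpha$ covers $\theta$ with probability at least $1-\alpha$.
\end{theorem}

The bound does not involve $d$, $N$ or $J$. When $\Gamma=1$ the second term vanishes and $\rho\nu<1$ becomes $p^r>\rho^2$. Our main result is that this condition is a property of the problem, and not of the estimator.

\begin{theorem}[Sharp threshold]\label{t:threshold}
Fix $p\in(0,1)$, $\kappa\ge1$ and $r\ge1$, and let $\rho=(\kappa-1)/(\kappa+1)$. For all large $d$:
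\begin{enumerate}
\item[(a)] if $p^r>\rho^2$, then $c\,d^{-1/2}\le\rad(\cP_{\kappa,r})\le C\,d^{-1/2}$;
\item[(b)] if $p^r<\rho^2$, then $\rad(\cP_{\kappa,r})\ge d^{-1/2+c}$.
\end{enumerate}
\end{theorem}

By Wielandt's inequality, $\rho^2$ is the largest squared correlation that the condition number permits between combinations of disjoint sets of features. So the probability of seeing a feature must exceed the worst-case $R^2$ between features. For an additive model with half of the confounders measured, the condition is $\kappa<3+2\sqrt2$. The proof also shows that an error of order $\Gamma-1$ is unavoidable under \eqref{e:odds} when $\Gamma\le2$.

\section{Bounds under Arbitrary Dependence}\label{s:arb}

Below the threshold we need a different estimator. We first adjust for a pilot subsample of the measured confounders. This removes all strong common factors, whatever they are. We then approximately solve $\Sigma b=v$ by $k$ gradient steps, each using a fresh subsample of confounders.

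Although $b$ has no large entry, the iterates may have one, and sampling would then fail. We therefore clip them. The clipping level grows fast enough that the sampling noise alone never reaches it. Appendix~\ref{a:alg} describes the resulting estimator $\widetilde\theta$, which takes polynomial time.

\begin{theorem}\label{t:iter}
Assume \eqref{e:out} with $r=1$, (C1) and (C2), and that each confounder's diagonal block of $\Sigma$ is $\preceq I$. For $k\ge1$ and $\alpha\in(0,1)$ put
\[
\Lambda=\frac{16\log(2N/\alpha)}{p},\qquad K=\frac{4(k+1)^2}{p}\left\{J\log\frac{4(Nk+1)}{\alpha}\right\}^{1/2}.
\]
With probability at least $1-\alpha$,
\[
|\widetilde\theta-\theta|\le HB\sqrt\Lambda\left\{\frac{2}{k+1}+\sqrt\delta\,K^{k+1}\right\}.
\]
If $\Sigma\preceq I$, the same holds with $\Lambda=1$. If also $\Sigma\succeq\kappa^{-1}I$, the unaccelerated version satisfies the bound with $\Lambda=1$ and with $(1-1/\kappa)^k$ in place of $2/(k+1)$.
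\end{theorem}

\begin{theorem}\label{t:rates}
Fix any $p\in(0,1)$ and $\kappa\ge1$. For all large $d$,
\[
\frac{c}{\log d}\le\rad(\cP_{\rm all})\le\frac{C\log\log d}{\sqrt{\log d}},\qquad
\frac{c}{\log d}\le\rad(\cP_{\rm bdd})\le\frac{C\log\log d}{\log d},
\]
and $\rad(\cP_{\kappa,1})\le d^{-c/\log\log d}$.
\end{theorem}

Thus dependence cannot prevent recovery in an additive model. Without a bound on collinearity, however, the number of confounders needed for a given accuracy is exponentially large.

\section{Time Series}\label{s:time}

Now the data are $(W^1,A_1,\ldots,W^T,A_T,Y)$ with $T$ fixed. We suppress $X$ and use bars for histories. Confounder $j$ is the series $(W^1_j,\ldots,W^T_j)$, and it is measured if $j\in S$. Assume consistency, positivity and sequential ignorability given the full history. The target is $\theta=\int h(\bar a)\E\{Y(\bar a)\}\,d\mathbb P(\bar a)$.

The $g$-formula states that $\E\{Y(\bar a)\}=\E\mu_1(\bar a,W^1)$, where $\mu_T=\E(Y\mid\bar A_T,\bar W^T)$ and
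\[
\mu_t(\bar a,\bar w^t)=\E\{\mu_{t+1}(\bar a,\bar W^{t+1})\mid\bar A_t=\bar a_t,\bar W^t=\bar w^t\}.
\]
Suppose $\mu_t=b_t^T\phi_t(\bar a,\bar w^t)$, where feature $i$ involves a set $D_i$ of at most $r$ confounders, possibly empty. Let $A^{(t)}$ be $\bar A_t$ followed by independent simulation of the later treatments from $\pi(a_s\mid\bar a_{s-1})$. Define
\begin{gather*}
\Sigma_t=\E\{\phi_t(A^{(t)},\bar W^t)\phi_t(A^{(t)},\bar W^t)^T\},\qquad
\Psi_t=\E\{\phi_t(A^{(t)},\bar W^t)\phi_{t+1}(A^{(t)},\bar W^{t+1})^T\},\\
u_1=\E\{h(A^{(0)})\phi_1(A^{(0)},W^1)\}.
\end{gather*}
By iterated expectation,
\begin{equation}\label{e:seq}
\Sigma_Tb_T=\E(Y\phi_T),\qquad\Sigma_tb_t=\Psi_tb_{t+1}\quad(t<T),\qquad\theta=u_1^Tb_1 .
\end{equation}
Let $\theta_R$ be the result of solving \eqref{e:seq} with only the features that have $D_i\subseteq R$.

\begin{theorem}\label{t:time}
Suppose that for all $t$ and $j$ we have $\kappa^{-1}I\preceq\Sigma_t\preceq I$, that $\|\Psi_t\|$, $\|b_t\|$ and $\|u_1\|$ are at most $C_0$, and that $\sum_{i:\,j\in D_i}b_{t,i}^2\le C_0^2/d$.
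\begin{enumerate}
\item[(a)] If $p^r>\rho^2$, then \eqref{e:est} has root mean squared error at most $Cd^{-1/2}$.
\item[(b)] If $r=1$, with at most $J$ features for each time and each set $D_i$, then for every $p$ and large $d$ some estimator is within $d^{-c/\log\log d}$ of $\theta$ with probability at least $0.9$.
\end{enumerate}
\end{theorem}

The constants depend on $T$, but the threshold does not.

\section{Examples}\label{s:ex}

\subsection{Autoregressive Confounders}

Let an additive model have features with correlations $\varrho^{|i-j|}$ in some ordering, which the analyst need not know. After rescaling we may take $\rho=2\varrho/(1+\varrho^2)$. The rate $d^{-1/2}$ is available from $31\%$ of the confounders when $\varrho=0.3$, and from any fraction above $64\%$ when $\varrho=0.5$.

\subsection{A Misleading Benchmark}

In the proof of Theorem~\ref{t:rates}, the confounders form chains of length $L$. A chain contributes to $\theta_R$ only if it lies wholly in $R$, so $\E\theta_S=p^L\theta$. Take $p=1/2$ and $L=5$. On average, discarding a random half of the measured covariates moves the estimate by $1/32$ of the bias that remains. The usual benchmark would report that confounding is negligible.

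\subsection{Why Some Structure Is Needed}

Without (C2), one confounder that is independent of the rest could cause all the bias, and it is missed with probability $1-p$.

Nor is it enough that each confounder can be dropped harmlessly, if the outcome regression is unrestricted. Let the $W_j$ be shares of a binary confounder, in the sense of Shamir (1979), such that any $\lceil(1+p)d/2\rceil$ shares determine it and fewer carry no information. For large $d$, dropping one share changes nothing. Yet $W_S$ is independent of $(A,Y)$ with probability tending to one.

\section{Conclusion}\label{s:conc}

Under random covariate selection, calibration is an estimation problem. Its difficulty is governed by the dependence among the confounders, with a phase transition at $p^r=\rho^2$.

Several questions remain. We have not treated the boundary $p^r=\rho^2$. Below it, our upper and lower rates do not match, apart from $\cP_{\rm bdd}$, where they agree to a factor $\log\log d$. We have no upper bound there for models with interactions. The constants in Theorem~\ref{t:iter} are large, so that theorem establishes what is possible and is not yet a practical procedure. Finally, $p$, $\Gamma$, $\kappa$ and $\delta$ concern unmeasured variables and cannot be verified. Our results replace a guess about the total strength of the omitted confounders by assumptions about how they came to be omitted, how collinear they are and how strong each is alone.

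\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Altonji, J., Conley, T., Elder, T. and Taber, C. (2011). Methods for using selection on observed variables to address selection on unobserved variables. Working paper.

Altonji, J., Elder, T. and Taber, C. (2005). Selection on observed and unobserved variables: assessing the effectiveness of Catholic schools. \emph{J. Polit. Econ.} 113, 151--184.

Auslender, A. and Teboulle, M. (2006). Interior gradient and proximal methods for convex and conic optimization. \emph{SIAM J. Optim.} 16, 697--725.

Bonvini, M., Kennedy, E., Ventura, V. and Wasserman, L. (2022). Sensitivity analysis for marginal structural models. arXiv:2210.04681.

Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A. and Syrgkanis, V. (2022). Long story short: omitted variable bias in causal machine learning. arXiv:2112.13398.

Cinelli, C. and Hazlett, C. (2020). Making sense of sensitivity. \emph{J. R. Statist. Soc. B} 82, 39--67.

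Dalal, A. and Tchetgen Tchetgen, E. (2025). Partial identification of causal effects for endogenous continuous treatments. arXiv:2508.13946.

Diegert, P., Masten, M. and Poirier, A. (2026). An axiomatic approach to comparing sensitivity parameters. arXiv:2504.21106.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{J. Am. Statist. Ass.} 118, 2645--2657.

Good, I. and Toulmin, G. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43, 45--63.

Imbens, G. (2003). Sensitivity to exogeneity assumptions in program evaluation. \emph{Am. Econ. Rev.} 93, 126--132.

Loh, W. W. and Vansteelandt, S. (2021). Sensitivity analysis for unmeasured confounding via effect extrapolation. arXiv:2102.01935.

Mania, H., Pan, X., Papailiopoulos, D., Recht, B., Ramchandran, K. and Jordan, M. (2017). Perturbed iterate analysis for asynchronous stochastic optimization. \emph{SIAM J. Optim.} 27, 2202--2229.

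McClean, A., Branson, Z. and Kennedy, E. (2024). Calibrated sensitivity models. arXiv:2405.08738.

Oster, E. (2019). Unobservable selection and coefficient stability. \emph{J. Bus. Econ. Statist.} 37, 187--204.

Polyanskiy, Y., Suresh, A. T. and Wu, Y. (2017). Sample complexity of population recovery. \emph{Conference on Learning Theory}.

Robins, J., Hern\'an, M. and Brumback, B. (2000). Marginal structural models and causal inference in epidemiology. \emph{Epidemiology} 11, 550--560.

Shamir, A. (1979). How to share a secret. \emph{Commun. ACM} 22, 612--613.

Szyld, D. (2006). The many proofs of an identity on the norm of oblique projections. \emph{Numer. Algorithms} 42, 309--323.

Tan, Z. (2023). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. arXiv:2308.15725.

Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.
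\par}

\appendix
\section{Algorithms}\label{a:alg}

\subsection{Subsamples}

Let $q=p/(2k+2)$. We use independent Bernoulli subsets $S_*,S_0,\ldots,S_k$ of $[d]$, with inclusion probability $p/2$ for $S_*$ and $q$ for the others. An index lies in their union with some probability $p'\le p$. They can thus be generated inside $S$: for each $j\in S$, with probability $p'/p$ draw its memberships from their law given that there is at least one, and otherwise assign none.

\subsection{Clipped Iteration}

The input is a system $Gb=v$, a vector $u$, a number $\Lambda\ge\|G\|$ and a level $t_0$. Each coordinate is attached to at most one confounder. Let $\Xi_m$ be diagonal, with entry $\one\{j\in S_m\}/q$ at coordinates attached to $j$ and entry $1$ at unattached coordinates. Let $t_m=t_0K^m$, and let $\mathrm{clip}_m$ truncate each attached coordinate to $[-t_m,t_m]$. Starting from $x_0=z_0=0$, compute for $m=0,\ldots,k-1$
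\begin{align*}
y_m&=(1-\tau_m)x_m+\tau_mz_m,\\
z_{m+1}&=\mathrm{clip}_{m+1}\{z_m-(\tau_m\Lambda)^{-1}(G\Xi_my_m-v)\},\\
x_{m+1}&=(1-\tau_m)x_m+\tau_mz_{m+1}.
\end{align*}
The output is $u^T\Xi_kx_k$. The accelerated version has $\tau_m=2/(m+2)$ and the unaccelerated version has $\tau_m=1$. We define the iterates on all coordinates. Their measured coordinates, and hence the output, depend only on measured entries of $(G,u,v)$.

\subsection{The Estimator $\widetilde\theta$}

Let $\widetilde\phi$ be the residual of $\phi$ after projection on the features of the confounders in $S_*$. Let $(\widetilde\Sigma,\widetilde u,\widetilde v)$ be the moments defined with $\widetilde\phi$ in place of $\phi$. Their measured entries are Schur complements of known quantities. Run the accelerated iteration on $(\widetilde\Sigma,\widetilde u,\widetilde v)$ with $t_0=B\sqrt\delta$, and add $\theta_{S_*}$ to the output.

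\section{Technical proofs}

\subsection{Proof of Theorem~\ref{t:upper}}

We prove a statement about linear systems that need not be symmetric.

\begin{lemma}\label{l:linear}
Let $G$ be invertible, and suppose $M=I-c_0G^{-1}$ has $\|M\|\le\rho<1$ for some $c_0>0$. Give each coordinate $i$ a set $D_i\subseteq[d]$ with $0\le|D_i|\le r$. Put $b=G^{-1}v$, $a=G^{-T}u$, $b_*^2=\max_j\sum_{i:\,j\in D_i}b_i^2$ and $f(R)=u_I^TG_{II}^{-1}v_I$ with $I=I(R)$. Let $\widehat f$ be \eqref{e:est} with $f(R)$ in place of $\theta_R$. Under \eqref{e:odds}, if $\rho\nu<1$ then
\[
\|\widehat f-u^Tb\|\le c_0\|a\|\left\{\frac{\nu\sqrt r\,b_*}{(1-\rho\nu)^{3/2}}+\frac{(\Gamma^r-1)\|b\|}{1-\rho\nu}\right\}.
\]
\end{lemma}

\begin{proof}
Let $V$ be the complement of $I(R)$. The matrix $(G^{-1})_{VV}=(I-M_{VV})/c_0$ is invertible. By block inversion $G_{II}$ is invertible too, and
\begin{equation}\label{e:neumann}
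u^Tb-f(R)=c_0\,a_V^T(I-M_{VV})^{-1}b_V=c_0\sum_{k\ge0}b^T\eta(M^T\eta)^ka,
\end{equation}
where $\eta$ is diagonal with entries $\eta_i=1-\prod_{j\in D_i}\one\{j\in R\}$.

\emph{Step 1: replacing indicators by operators.} On the space $\mathcal L$ of functions of $S$, with its $L^2$ norm, define
\[
(\xi_jg)(S)=\frac{\one\{j\in S\}}{p}\{p\,g(S\cup j)+(1-p)\,g(S\setminus j)\}.
\]
The $\xi_j$ are commuting idempotents. Every function of $R$ is a multilinear polynomial in the indicators $\one\{j\in R\}$, and substituting $\xi_j$ for these indicators therefore respects sums and products. Also $\prod_{j\in U}\xi_j$ maps the constant function $\one$ to $\one\{U\subseteq S\}/p^{|U|}$. So substituting in $f$ and applying the result to $\one$ gives $\widehat f$.

From now on $\eta_i$ denotes the operator $1-\prod_{j\in D_i}\xi_j$. Since $\mathcal L$ is finite dimensional, we may substitute term by term in \eqref{e:neumann}:
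\[
u^Tb-\widehat f=c_0\sum_{k\ge0}\sum_ib_i\,\eta_i\psi^k_i,\qquad\psi^k=(M^T\eta)^k(a\otimes\one)\in\mathcal L^N .
\]

\emph{Step 2: operator norms.} Direct calculation gives
\[
\{(1-\xi_j)g\}(S)=(1-\one\{j\in S\}/p)\,g(S\setminus j),\qquad\E\,g(S\setminus j)^2\le\|g\|^2/(1-p_j).
\]
The two factors in the first formula are independent. Let $\Gamma_j$ be the odds ratio in \eqref{e:odds}, and let $\mathsf E_j$ average over the inclusion of $j$. Then
\[
\|1-\xi_j\|^2\le1+\Gamma_j\frac{1-p}{p},\qquad
\|\mathsf E_j(1-\xi_j)\|\le\frac{|1-p_j/p|}{\sqrt{1-p_j}}=|\Gamma_j-1|\sqrt{1-p_j}\le\Gamma-1 .
\]
An idempotent $P\ne0,I$ on a Hilbert space satisfies $\|P\|=\|I-P\|$ (Szyld, 2006). Applying this to $\xi_j$ and then to $\prod_{j\in D_i}\xi_j$ gives $\|\eta_i\|\le\nu$. Hence $\|\psi^k\|\le(\rho\nu)^k\|a\|$.

Write $\mathsf E_{D}=\prod_{j\in D}\mathsf E_j$. Expanding $\mathsf E_{D_i}\prod_{j\in D_i}\xi_j=\prod_{j\in D_i}\{\mathsf E_j-\mathsf E_j(1-\xi_j)\}$ gives $\|\mathsf E_{D_i}\eta_i\|\le\Gamma^r-1$.

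\emph{Step 3: using the weakness of each confounder.} Split $\eta_i\psi_i^k=\mathsf E_{D_i}\eta_i\psi^k_i+\chi_i$. By Cauchy--Schwarz,
\[
\Big\|\sum_ib_i\mathsf E_{D_i}\eta_i\psi_i^k\Big\|\le(\Gamma^r-1)\|b\|\|\psi^k\|.
\]
Expand $\chi_i$ in the orthonormal product basis of $\mathcal L$, which is indexed by sets $U\subseteq[d]$. Each $\xi_j$ raises the degree by at most one, and $\mathsf E_{D_i}\chi_i=0$. So the coefficient $\chi_i(U)$ vanishes unless $|U|\le(k+1)r$ and $U\cap D_i\neq\emptyset$. Therefore
\[
\Big\|\sum_ib_i\chi_i\Big\|^2\le\sum_{|U|\le(k+1)r}\Big(\sum_{i:\,D_i\cap U\ne\emptyset}b_i^2\Big)\sum_i\chi_i(U)^2\le(k+1)\,r\,b_*^2\,\nu^2\|\psi^k\|^2 .
\]
Sum over $k$, using $\sum_k\sqrt{k+1}\,x^k\le(1-x)^{-3/2}$ for $0\le x<1$.
\end{proof}

For Theorem~\ref{t:upper} take $G=\Sigma$ and $c_0=2/(1+\kappa)$, so that $\|M\|\le\rho$. By \eqref{e:cs}, $\|a\|^2\le\kappa\,a^T\Sigma a\le\kappa H^2$. Since $c_0\sqrt\kappa\le1$ and $b_*\le B\sqrt\delta$, the bound follows. The weights in \eqref{e:est} sum to one, so $\theta_\emptyset$ cancels. Coverage follows from Markov's inequality. \qed

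\subsection{Tools for the Lower Bounds}

\emph{Gaussian models.} Let $0\prec\Sigma\preceq I$, $u^T\Sigma^{-1}u\le1/4$ and $\max_j|b_j|\le d^{-1/2}$, in dimension at most $d$. Let $A=\pm1$ be a fair sign, $\phi\sim N(0,\Sigma)$ and $e\sim N(0,2-b^T\Sigma b)$, all independent. Put
\[
W=\phi-Au,\qquad Y(a)=b^T(W+au)+e,\qquad h(a)=a .
\]
Then (A1)--(A3), \eqref{e:out} and (C2) hold, $\phi_j$ is the centred $W_j$, and $\theta=u^Tb$. Also $\E(w-1)^2=\{\exp(4u^T\Sigma^{-1}u)-1\}/4<1$, which is (C1). The law of $(W_S,A,Y)$ depends only on $(\Sigma_{SS},u_S,v_S)$, where $v=\Sigma b$. We call a coordinate \emph{null} if it has variance one, is uncorrelated with the others and has $u_j=b_j=0$.

\emph{Order $r$.} Take a Gaussian model with $d'=\lfloor d/r\rfloor$ coordinates. Replace each $W_j$ by $r$ confounders in $[0,1)$. The first $r-1$ are independent and uniform, and the last makes their sum modulo one equal to the standard normal distribution function at $W_j$. Pad the list to length $d$ with irrelevant variables. Each $\phi_j$ is now a feature of order $r$, and an incomplete group is independent uniform noise. So the analyst effectively sees each Gaussian coordinate independently with probability $p^r$.

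\emph{Two priors.} Suppose that two priors on $\cP$ give laws for the analyst's data within total variation $1/2$. Suppose also that under them $\theta$ lies, with probability at least $0.95$, in two sets more than $2t$ apart. Then $\rad(\cP)\ge t$. Otherwise an estimator would yield a test whose two error probabilities sum to at most $0.3$.

\subsection{A Family of Hard Matrices}

For a symmetric $m\times m$ matrix $M$ with $\|M\|\le\rho$ and two indices $\iota,o$, put
\[
\Sigma^\circ=(1-\rho)(I-M)^{-1},\quad u^\circ=\Sigma^\circ e_\iota,\quad v^\circ=\Sigma^\circ e_o,\quad f(R)=(u^\circ_R)^T(\Sigma^\circ_{RR})^{-1}v^\circ_R ,
\]
where $e_\iota,e_o$ are coordinate vectors. Then $\kappa^{-1}I\preceq\Sigma^\circ\preceq I$. For every $R\subseteq[m]$,
\begin{equation}\label{e:small}
(u^\circ_R)^T(\Sigma^\circ_{RR})^{-1}u^\circ_R\le\Sigma^\circ_{\iota\iota}\le1,
\end{equation}
and likewise for $v^\circ$. Hence $|f|\le1$. Define $\Delta_U=\sum_{V\subseteq U}(-1)^{|V|}f([m]\setminus V)$.

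\begin{lemma}\label{l:hard}
Let $0<p_1<\rho^2$ and $\vartheta=(1-p_1)/p_1$. There is an $m_0$ such that, for every $L\ge1$, some $(M,\iota,o)$ with $m=Lm_0$ has
\[
\cV:=\sum_{U\ne\emptyset}\vartheta^{|U|}\Delta_U^2\ge2^L .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} Consider
\[
g=\frac{\vartheta\rho_0^2(1-\sigma^2)}{(1-\rho_0\sigma)^2}.
\]
At $\rho_0=\sigma=\rho$ it equals $\vartheta\rho^2/(1-\rho^2)>1$. By continuity we can choose $\rho_0\in(0,\rho)$, an odd prime $\ell$ and an odd $\ell'<\ell$ such that $\sigma=2\ell'/\ell-1$ is positive and $g>1$. Let $\Pi$ be the $\ell\times\ell$ circulant projection on the frequencies of absolute value at most $(\ell'-1)/2$. Then $O_0=2\Pi-I$ is real, symmetric and orthogonal, with constant diagonal $\sigma$.

\emph{Step 2: one block.} Let $s\ge2$ be an integer, to be chosen later. Let $D$ be a power of two with $\ell s^3\le D<2\ell s^3$, and let $t$ be minimal with $\ell^{t-1}\ge D$. Choose $D$ distinct directions in the affine space $\mathbb F_\ell^t$. The index set is $\mathbb F_\ell^t\times[D]$, of size $m_0\le\ell^2D^2\le4\ell^4s^6$.

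Define an orthogonal symmetric matrix $O_1$ as follows. For each chosen direction $e$ and each line in that direction, $O_1$ acts as $O_0$ on the coordinates $(x,e)$ with $x$ on the line. Conjugate $O_1$ by independent fair signs $\varsigma_{x,e}$. With $O_2$ a $D\times D$ orthogonal matrix with entries $\pm D^{-1/2}$, put
\[
M_0=\rho_0(I\otimes O_2)\,O_1\,(I\otimes O_2)^T .
\]
Then $\|M_0\|=\rho_0$, and the diagonal block at each point $x$ is $\rho_0\sigma I$. For $x\ne x'$, the entry between $(x,i)$ and $(x',i')$ is zero unless $x'-x$ has a chosen direction $e$. In that case it is $\pm\varsigma_{x,e}\varsigma_{x',e}\,\rho_0O_0(x,x')/D$, where the leading sign is not random.

Call a set of indices \emph{good} if its points are distinct and no three are collinear. Within a good set, each sign $\varsigma_{x,e}$ occurs in at most one pair. So the nonzero off-diagonal entries there have independent fair signs.

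\emph{Step 3: counting paths.} The squared off-diagonal entries in each row of $M_0$ sum to $\rho_0^2(1-\sigma^2)$. Normalized, they define a Markov chain that moves to a new point in a uniformly chosen direction. Run it for $s-1$ steps from a fixed index $\iota_0$.

At each step, the lines through pairs of earlier points contain at most $\ell s^2/2$ points. Each of these can be reached in at most one direction. So the $s$ visited indices form a good set with probability at least $1-\ell s^3/(2D)\ge1/2$. Hence there is an endpoint $o_0\ne\iota_0$ such that
\begin{equation}\label{e:paths}
\sum_{P}\ \prod_{\{i,i'\}\in P}(M_0)_{ii'}^2\ge\frac{\{\rho_0^2(1-\sigma^2)\}^{s-1}}{2m_0},
\end{equation}
where $P$ ranges over paths from $\iota_0$ to $o_0$ through a good set of $s$ indices. The left side does not depend on the signs.

\emph{Step 4: chaining the blocks.} Let $M$ consist of $L$ independent copies of $M_0$. Join $o_0$ in each copy to $\iota_0$ in the next by a symmetric entry $\pm(\rho-\rho_0)$ with an independent fair sign. The joining entries form a matching, so $\|M\|\le\rho$. Let $\iota$ be the first $\iota_0$ and let $o$ be the last $o_0$.

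By \eqref{e:neumann} and inclusion--exclusion, for $U\ne\emptyset$ we have
\[
\Delta_U=\pm(1-\rho)\sum_{k\ge0}\ \sum\ M_{i_0i_1}\cdots M_{i_{k-1}i_k},
\]
where the inner sum is over sequences with $i_0=\iota$, $i_k=o$ and $\{i_0,\ldots,i_k\}=U$. The leading sign depends only on $|U|$.

Suppose $U$ is good within every copy, and expand the double sum in products of the independent signs of the off-diagonal entries. A sequence contributes its absolute value to the product over those edges that it uses an odd number of times, because the diagonal of $M$ is positive. All contributions are thus nonnegative. Let $P$ be a path from $\iota$ to $o$ that visits each index of $U$ once. The sequences that follow $P$, pausing any number of times at each index, contribute $(1-\rho_0\sigma)^{-|U|}\prod_P|M_{ii'}|$ to the coefficient of its edge set. Different paths have different edge sets, so Parseval's identity gives
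\[
\E\Delta_U^2\ge(1-\rho)^2(1-\rho_0\sigma)^{-2|U|}\sum_P\prod_{\{i,i'\}\in P}M_{ii'}^2 .
\]
Keep only concatenations of $L$ paths from \eqref{e:paths}, and sum over $U$. This yields
\[
\E\cV\ge(1-\rho)^2\left\{\frac{(\rho-\rho_0)^2g^s}{2m_0}\right\}^L .
\]
Since $g>1$ and $m_0\le4\ell^4s^6$, we can fix $s$ so that the expression in braces is at least $2/(1-\rho)^2$. Some choice of signs then has $\cV\ge2^L$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:threshold}}

\emph{Part (a).} The upper bound is Theorem~\ref{t:upper}. For the lower bound take a Gaussian model with $\Sigma=I$ and $u_j=1/(2\sqrt d)$. Let the $b_j$ be independent and uniform on $\{0,d^{-1/2}\}$. Given the data, $2d\theta$ is a known number plus a binomial variable with parameters $d-|S|$ and $1/2$. So no interval of length $cd^{-1/2}$ covers with probability $0.9$ when $c$ is small.

For the remark about $\Gamma$, compare this prior with one in which $b_j\ne0$ with probability $(1+t)/2$. Set $p_j=p/(1+t)$ if $b_j\neq0$ and $p_j=p/(1-t)$ otherwise. This satisfies \eqref{e:odds} for $t=c(\Gamma-1)$. The law of the data is unchanged, while the limit of $\theta$ moves by $t/4$.

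\emph{Part (b).} Fix $p_1\in(p^r,\rho^2)$ and use Lemma~\ref{l:hard} with $L=\lfloor c_1\log d\rfloor$. Choose $c_1>0$ so small that $(1+4\vartheta)^m\le d^{1/4}$. Then $\cV\ge d^{c}$ for large $d$. Put
\[
N_1=\lceil\log d/(p_1-p^r)^2\rceil,\qquad N_0=\lfloor d'/(mN_1)\rfloor ,
\]
so that $N_0\ge\sqrt d$ for large $d$.

\emph{Step 1: two laws on subsets.} Let $\langle R\rangle$ be the unit mass at $R\subseteq[m]$, and define the signed measure
\[
\lambda=\sum_{U\ne\emptyset}\vartheta^{|U|}\Delta_U\sum_{V\subseteq U}(-1)^{|V|}\langle[m]\setminus V\rangle .
\]
It has total mass zero and $\int f\,d\lambda=\cV$. Since $|\Delta_U|\le2^{|U|}$, its total variation norm is $\|\lambda\|_1\le(1+4\vartheta)^m\le d^{1/4}$. With $\epsilon=1/(10\sqrt{N_0\cV})$ we have $\epsilon\le1/(2\|\lambda\|_1)$, so
\[
\Pi_\pm=\tfrac12\langle[m]\rangle+\tfrac12|\lambda|/\|\lambda\|_1\pm\epsilon\lambda
\]
are probability measures, each at least $\frac12\langle[m]\rangle$.

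Thin a set by keeping each element independently with probability $p_1$. Let $Q$ and $Q_\pm$ be the images of $\langle[m]\rangle$ and $\Pi_\pm$ under thinning. Let $\omega_j=1$ if $j$ is kept and $\omega_j=-1/\vartheta$ otherwise. Under $Q$ the $\omega_j$ are independent with mean zero and variance $1/\vartheta$. The image of $\lambda$ has $Q$-density $\sum_{U\ne\emptyset}\vartheta^{|U|}\Delta_U\prod_{j\in U}\omega_j$, whose second moment is therefore $\cV$. Since $Q_\pm\ge Q/2$,
\[
\sum\big(\sqrt{Q_+}-\sqrt{Q_-}\big)^2\le\sum\frac{(Q_+-Q_-)^2}{2Q}=2\epsilon^2\cV .
\]
The $N_0$-fold products of $Q_+$ and $Q_-$ are thus within total variation $(2N_0\epsilon^2\cV)^{1/2}<0.15$.

\emph{Step 2: two priors on models.} Draw $R_1,\ldots,R_{N_0}$ independently from $\Pi_+$, or independently from $\Pi_-$. Form a Gaussian model with uncorrelated blocks, where block $n$ has
\[
\Sigma=\Sigma^\circ_{R_nR_n},\qquad u=u^\circ_{R_n}/(2\sqrt{N_0}),\qquad v=v^\circ_{R_n}/\sqrt{\kappa d}.
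\]
For each pair $(n,i)\in[N_0]\times[m]$ reserve a slot of $N_1$ positions among the $d'$ coordinates. If $i\in R_n$, place that coordinate at a uniform position in its slot. All other positions are null. By \eqref{e:small}, $u^T\Sigma^{-1}u\le1/4$ overall, and within each block $\|b\|^2\le\kappa\,v^T\Sigma^{-1}v\le1/d$. The order-$r$ version of the model therefore lies in $\cP_{\kappa,r}$, and
\[
\theta=\frac{1}{2\sqrt{\kappa N_0d}}\sum_{n=1}^{N_0}f(R_n).
\]
The two prior means of $\theta$ differ by $\frac1{10}\sqrt{\cV/(\kappa d)}$. Each standard deviation is at most $1/(2\sqrt{\kappa d})$.

\emph{Step 3: the data.} The data are a function of $S$ and of the positions of the non-null coordinates that are seen. By Hoeffding's inequality, with probability at least $1-1/d$ at most $p_1N_1$ positions are seen in every slot. This event depends only on $S$.

Given $S$, a coordinate whose slot has $n'$ seen positions is seen with probability $n'/N_1$, at a uniform one of them. On the event above we can simulate this from the thinned sets, by retaining each surviving element with probability $n'/(p_1N_1)$. So the two laws of the data are within total variation $0.15+1/d$. As $\cV\to\infty$, Chebyshev's inequality and the two-prior bound give $\rad(\cP_{\kappa,r})\ge c\sqrt{\cV/d}\ge d^{-1/2+c}$. \qed

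\subsection{Proof of Theorem~\ref{t:iter}}

\begin{lemma}\label{l:clip}
Consider the clipped iteration in dimension $N$, with $K$ as in Theorem~\ref{t:iter}. Suppose that at most $J$ coordinates are attached to each confounder, and that $|b_i|\le t_0$ at attached coordinates. With probability at least $1-\alpha/2$ there is a vector $\bar x$ such that
\[
|u^T\Xi_kx_k-u^T\bar x|\le\|u\|\,t_{k+1}
\]
and the following holds. In the unaccelerated version, $\|\bar x-b\|\le\|I-G/\Lambda\|^k\|b\|$. In the accelerated version, if $G$ is symmetric and positive semidefinite, then $(\bar x-b)^TG(\bar x-b)\le4\Lambda\|b\|^2/(k+1)^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the noise.} Put $\zeta_m=(\Xi_m-I)y_m$ for $m<k$, and $\zeta_k=(\Xi_k-I)x_k$. Define $x'_m,y'_m,z'_m$ from zero by the same averaging steps and by the linear update
\[
z'_{m+1}=z'_m-(\tau_m\Lambda)^{-1}G(y'_m+\zeta_m).
\]
Note that $1/\tau_m\le k$, and that $x'_m$ and $y'_m$ are convex combinations of $z'_0,\ldots,z'_m$. By induction, $z'_m=\sum_{l<m}P_{ml}\zeta_l$ with nonrandom matrices satisfying $\|P_{ml}\|\le(k+1)^{m-l}$. The vector $x'_k+\zeta_k$ has the same form with $m=k+1$.

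The vectors $y_l$ and $x_l$ depend only on $S_0,\ldots,S_{l-1}$, and their attached coordinates are bounded by $t_l$. By Hoeffding's lemma, for a fixed vector $e$ the variable $e^T\zeta_l$ is conditionally centred and sub-Gaussian with variance proxy $Jt_l^2\|e\|^2/(4q^2)$. For a unit vector $e$, the sum $e^T\sum_{l<m}P_{ml}\zeta_l$ then has proxy at most
\[
\frac{Jt_m^2}{4q^2}\sum_{n\ge1}\Big(\frac{k+1}{K}\Big)^{2n}\le\frac{J(k+1)^2t_m^2}{2q^2K^2}.
\]
It exceeds $t_m/2$ in absolute value with probability at most
\[
2\exp\left\{-\frac{q^2K^2}{4J(k+1)^2}\right\}=\frac{\alpha}{2(Nk+1)} .
\]
So with probability at least $1-\alpha/2$ we have $\|z'_m\|_\infty\le t_m/2$ for all $1\le m\le k$, and $|u^T(x'_k+\zeta_k)|\le\|u\|t_{k+1}$. We work on this event.

\emph{Step 2: the signal.} Put $\bar x_m=x_m-x'_m$, and similarly $\bar y_m$ and $\bar z_m$. Subtracting the two recursions shows that $\bar z_{m+1}$ is the Euclidean projection of
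\[
\bar z_m-(\tau_m\Lambda)^{-1}G(\bar y_m-b)
\]
onto the clipping box translated by $-z'_{m+1}$. This convex set contains $b$, because $t_0+t_{m+1}/2\le t_{m+1}$. Take $\bar x=\bar x_k$, and note that $\Xi_kx_k-\bar x=x'_k+\zeta_k$.

If $\tau_m=1$, then $\bar x_m=\bar y_m=\bar z_m$. Projection does not increase the distance to $b$, which gives the first claim.

For the accelerated version let $\Phi(x)=\frac12(x-b)^TG(x-b)$, and let $\Phi_m\le\Phi$ be its tangent at $\bar y_m$. Since $\bar x_{m+1}-\bar y_m=\tau_m(\bar z_{m+1}-\bar z_m)$,
\begin{align*}
\Phi(\bar x_{m+1})&\le(1-\tau_m)\Phi(\bar x_m)+\tau_m\Big\{\Phi_m(\bar z_{m+1})+\frac{\Lambda\tau_m}{2}\|\bar z_{m+1}-\bar z_m\|^2\Big\}\\
&\le(1-\tau_m)\Phi(\bar x_m)+\frac{\Lambda\tau_m^2}{2}\big(\|\bar z_m-b\|^2-\|\bar z_{m+1}-b\|^2\big).
\end{align*}
The second line holds because $\bar z_{m+1}$ minimizes the strongly convex expression in braces over a convex set containing $b$, and $\Phi_m(b)\le0$. Divide by $\tau_m^2$ and sum, using $\tau_0=1$ and $(1-\tau_m)/\tau_m^2\le1/\tau_{m-1}^2$. This gives $\Phi(\bar x_k)\le\Lambda\tau_{k-1}^2\|b\|^2/2$, with $\tau_{k-1}=2/(k+1)$.
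\end{proof}

We next show that $\|\widetilde\Sigma\|\le\Lambda$ with probability at least $1-\alpha/2$. We use the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1). It states that if independent positive semidefinite matrices of dimension at most $N$ have norms at most $R_0$ and their means sum to $\mu_0I$, then their sum is $\succeq\mu_0I/2$ except with probability $N\exp\{-\mu_0/(8R_0)\}$.

On the span of the features in $L^2$, let $F_j=\sum_{i:\,D_i=\{j\}}\phi_i\otimes\phi_i$ and $F=\sum_jF_j$. By assumption $\|F_j\|\le1$. Apply the inequality to the operators
\[
\one\{j\in S_*\}(F+\Lambda I)^{-1/2}F_j(F+\Lambda I)^{-1/2},\qquad j\in[d],
\]
together with the constant $(p/2)\Lambda(F+\Lambda I)^{-1}$, split into equal pieces of norm at most $1/\Lambda$. Here $\mu_0=p/2$ and $R_0=1/\Lambda$. Except with probability $Ne^{-p\Lambda/16}=\alpha/2$,
\[
\sum_{j\in S_*}F_j+\frac p2\Lambda I\succeq\frac p4(F+\Lambda I).
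\]
For $x$ orthogonal to the pilot features this says $\langle x,Fx\rangle\le\Lambda\|x\|^2$. The compression of $F$ to such $x$ has the same nonzero eigenvalues as $\widetilde\Sigma$, which proves the claim.

Now condition on $S_*$, which is independent of the other subsamples. We have $\widetilde\Sigma b=\widetilde v$ and $\theta=\theta_{S_*}+\widetilde u^Tb$. Inequality \eqref{e:cs} holds for $(\widetilde u,\widetilde\Sigma)$, and taking $x=\widetilde u$ gives $\|\widetilde u\|\le H\sqrt\Lambda$. By Lemma~\ref{l:clip},
\[
|\widetilde\theta-\theta|\le H\{(\bar x-b)^T\widetilde\Sigma(\bar x-b)\}^{1/2}+H\sqrt\Lambda\,t_{k+1}\le HB\sqrt\Lambda\Big\{\frac{2}{k+1}+\sqrt\delta K^{k+1}\Big\}.
\]
If $\Sigma\preceq I$, omit the pilot and take $\Lambda=1$. If also $\Sigma\succeq\kappa^{-1}I$, use the unaccelerated version and $\|I-\Sigma\|\le1-1/\kappa$. \qed

\subsection{Proof of Theorem~\ref{t:rates}}

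For the upper bounds take $\alpha=0.1$ and $k+1=\lfloor\log d/(12\log\log d)\rfloor$ in Theorem~\ref{t:iter}. Since $N\le Jd$, for large $d$ we have $K\le(\log d)^3$. Hence $\sqrt\delta K^{k+1}\le d^{-1/4}$, and the three bounds follow.

Since $\cP_{\rm bdd}\subseteq\cP_{\rm all}$, it suffices to prove the lower bound for $\cP_{\rm bdd}$. Let $L=\lceil\log(4d)/\log(1/p)\rceil$, which is at least $2$ for large $d$. Define the $L\times L$ tridiagonal matrix $\Sigma_0$ by
\[
4x^T\Sigma_0x=\sum_{i<L}(x_i-x_{i+1})^2+\frac{x_1^2+x_L^2}{L}.
\]
Then $0\prec\Sigma_0\preceq I$. The solution of $4\Sigma_0g=e_L$ is $g_i=L(L+i-1)/(3L-1)$, which lies in $[L/3,L]$. By symmetry, $e_1^T\Sigma_0^{-1}e_1=4g_L\le4L$.

Form a Gaussian model from $N_0=\lfloor d/L\rfloor$ uncorrelated chains, with any leftover coordinates null. Each chain has $u=e_1/(4\sqrt d)$ and $v=e_L/(4L\sqrt d)$. Its covariance is $\Sigma_0$ with the $L-1$ off-diagonal pairs multiplied by signs. Such a change of signs is a conjugation by a diagonal sign matrix. So $|b_i|=g_i/(L\sqrt d)\le d^{-1/2}$, overall $u^T\Sigma^{-1}u\le1/4$, and the chain contributes $g_1/(4Ld)$ times the product of its signs to $\theta$.

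Draw the signs independently across chains, uniformly subject to their product being $+1$ under the first prior and $-1$ under the second. Then $\theta\ge N_0/(12d)$ under the first and $\theta\le-N_0/(12d)$ under the second. Unless some chain is wholly measured, at least one sign in every chain is unseen, and the data have the same law under both priors. The exception has probability at most $dp^L\le1/4$. The two-prior bound gives $\rad(\cP_{\rm bdd})\ge c/L$. \qed

\subsection{Proof of Theorem~\ref{t:time}}

For $\epsilon\in(0,1)$ replace $b_t$ by $\epsilon^{1-t}b_t$. Then \eqref{e:seq} is a single system $G_\epsilon b=v$, with diagonal blocks $\Sigma_t$ and superdiagonal blocks $-\epsilon\Psi_t$. The target is $u^Tb$ with $u=(u_1,0,\ldots,0)$. The same rescaling applies to every subsystem, so $\theta_R$ is the function $f(R)$ of Lemma~\ref{l:linear} for every $\epsilon$.

We have $\|G_\epsilon-\mathrm{diag}(\Sigma_1,\ldots,\Sigma_T)\|\le\epsilon C_0$. Hence
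\[
\Big\|I-\frac{2}{1+\kappa}G_\epsilon^{-1}\Big\|\le\rho+O(\epsilon),
\]
uniformly in $d$. For (a), fix $\epsilon$ so small that the right side is below $p^{r/2}$. Then $\|a\|\le C$ and $b_*\le Cd^{-1/2}$, and Lemma~\ref{l:linear} with $\Gamma=1$ gives the result.

For (b), fix $\epsilon$ with $\epsilon C_0\le1/(2\kappa)$. Then $\|G_\epsilon\|\le2$ and $\|I-G_\epsilon/2\|\le1-1/(4\kappa)$. Apply the unaccelerated case of Lemma~\ref{l:clip} with $\Lambda=2$, $t_0=Cd^{-1/2}$ and $JT$ in place of $J$. Choose $k$ as in the proof of Theorem~\ref{t:rates}. The error is at most $C\{(1-1/(4\kappa))^k+d^{-1/4}\}$, which is at most $d^{-c/\log\log d}$ for large $d$. \qed

\end{document}
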